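\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\und}{\underline}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mat}{\operatorname{Mat}}
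\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\title[NC-smooth thickenings and supports]{NC-smooth thickenings and supports of Fourier-Mukai transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if an object of the derived category of an abelian variety $A$ extends to a perfect complex on the standard NC-smooth thickening of $A$, then the support of its Fourier-Mukai transform has dimension $\le 2$. Every closed subset of dimension $\le 2$ occurs, already for a vector bundle. This disproves a conjecture of Polishchuk, which predicted the bound $1$. We show that the predicted bound does hold for a deformation of a direct sum of copies of the object. We also give a necessary and sufficient condition for an extension to exist.
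\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

An NC-smooth thickening of a smooth variety, in the sense of Kapranov \cite{Kapranov}, is a sheaf of noncommutative algebras whose abelianization is the structure sheaf, and whose completion at each point is an algebra of power series in free variables. Polishchuk and Tu \cite{P-Tu} attached such a thickening to every torsion free connection. The invariant connection on an abelian variety $A$ gives its {\it standard} thickening $A^{NC}$. Let us call an object $E\in D^b(A)$ {\it extendable} if it is the derived restriction of a perfect complex on $A^{NC}$. This paper is about the question of which objects are extendable.

Let $F:D^b(A)\to D^b(\hat{A})$ be the Fourier-Mukai transform. Starting from the NC-Fourier transform for curves of \cite{P-Tu}, Polishchuk proved that $E$ is extendable whenever $\dim\Supp F(E)\le 1$ (see \cite[Thm.\ 1.2.1]{P}). He conjectured that, conversely, this inequality holds for the restriction of any bounded complex of vector bundles on $A^{NC}$ (see \cite[Conj.\ B]{P}), and showed that a characterization of Jacobians would follow. The necessary condition given in \cite[Prop.\ 1.2.2]{P} is that the Chern character of $E$ in cohomology has no components beyond the rank and $c_1$. For a complex this puts no bound on the support. Our main result determines the possible supports.

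\medskip

\noindent
{\bf Theorem 1}.
{\it If $E\in D^b(A)$ is extendable then $\dim\Supp F(E)\le 2$. Conversely, every closed subset of $\hat{A}$ of dimension $\le 2$ is the support of $F(E)$ for some vector bundle $E$ on $A$ that extends to a vector bundle on $A^{NC}$.}

\medskip

The two assertions are Theorems \ref{bound-thm} and \ref{exist-thm}. The second one shows that Conjecture B of \cite{P} fails on every abelian variety of dimension $\ge 2$. (An example with full support on an abelian surface appears in \cite[Sec.\ 2.4]{P}, but it concerns only the first order thickening.) On the way to the first assertion we prove that the conjectured bound becomes correct after a deformation (see Theorem \ref{def-thm}).

\medskip

\noindent
{\bf Theorem 2}.
{\it If $E\in D^b(A)$ is extendable then for all $n\gg 0$ the object $E^{\oplus n}$ is a specialization of objects $E'$ with $\dim\Supp F(E')\le 1$.}

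\medskip

Thus, $E$ always extends if $\dim\Supp F(E)\le 1$ and never extends if $\dim\Supp F(E)\ge 3$. In dimension $2$ the support does not decide the question (see Remark \ref{converse-rem}). The following criterion covers all cases (see Theorem \ref{crit-thm}).

\medskip

\noindent
{\bf Theorem 3}.
{\it An object $E\in D^b(A)$ is extendable if and only if it is the cone of a morphism $M_1\to M_2$ in the derived category of $\OO_A$-modules, where $M_1$ and $M_2$ are bounded complexes of quasicoherent $\DD_A$-modules.}

\medskip

The objects of \cite[Thm.\ 1.2.1]{P} arise here from Mayer-Vietoris triangles (see Remark \ref{MV-rem}). By \cite[Prop.\ 2.2.2]{P}, the structure sheaf of $A^{NC}$ maps to the Moyal quantization of each constant Poisson bracket, so all objects in Theorem 3 extend to these quantizations too. An equivalent form of the criterion is a Maurer-Cartan equation on $\hat{A}$. It is an analog for $A^{NC}$ of the duality between quantizations and gerbes in \cite{Toda} and \cite{BBP}, and it rests on the same idea as the twisted Poincar\'e bundle of \cite[Sec.\ 4.3]{P-Tu}. Solving this equation, we show that a simple object on an abelian surface is extendable exactly when its Euler characteristic is zero (see Theorem \ref{surface-thm}). This settles the test case proposed in \cite[Ex.\ 2.2.4]{P}.

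The proofs of the bounds go as follows. An extension of $E$ allows one to translate $E^{\oplus n}$ by $g=\dim A$ matrices of size $n$ that need not commute. For generic matrices, the Hilbert polynomials of the cohomology sheaves of the Fourier-Mukai transform, divided by $n$, stabilize as $n$ grows. This forces $H^2(\hat{A},\OO)$ to act by zero on each of these sheaves, which gives Theorem 2. Next, since noncommutative power series have weak global dimension $1$, the support of the deformed transform has to meet every curve in the support of the original one. This is impossible if the latter has dimension $\ge 3$.

\bigskip

\noindent
{\it Conventions and notations}. The ground field is $\C$, and $g=\dim A$. We write $\PP$ for the Poincar\'e bundle on $A\times\hat{A}$ and $\Phi:D^b(\hat{A})\to D^b(A)$ for the functor with kernel $\PP$. By \cite{Mukai}, it is an equivalence and $F\Phi\simeq(-1)^*[-g]$. So we will write $E=\Phi(K)$ and study the support of $K$. Cohomology sheaves are denoted by $\und{H}^i$, and $\ch^H$ is the Chern character in $H^*(-,\Q)$.

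A complex on $A^{NC}$ is {\it perfect} if it is locally quasi-isomorphic to a bounded complex of free modules of finite rank. This includes the bounded complexes of vector bundles used in \cite{P}, so Theorems 1 and 2 hold with either definition. For a coherent sheaf $E$ the two notions of extendability agree (see Proposition \ref{strict-prop}). We do not know whether they agree for all complexes.

\section{A criterion for extendability}

\subsection{Perfect complexes on $A^{NC}$}

Fix a basis $\partial_1,\ldots,\partial_g$ of invariant vector fields on $A$. Let
$$R=\C\langle\!\langle x_1,\ldots,x_g\rangle\!\rangle=\prod_{n\ge 0}R_n$$
be the algebra of noncommutative power series, and let $\de_1,\ldots,\de_g$ be the commuting continuous derivations of $R$ with $\de_i(x_i)=1$ and $\de_i(x_j)=0$ for $j\ne i$. Let $U=\prod U_n$ be their common kernel. By \cite[Prop.\ 2.3.3]{P-Tu}, the algebra $\bigoplus U_n$ is generated by the Lie polynomials of degree $\ge 2$. In particular, $U_0=\C$ and $U_1=0$. For a vector space or a sheaf $M$ we set $M\hot R=\prod_n M\ot R_n$ and $M\hot U_{\ge n}=\prod_{m\ge n}M\ot U_m$.

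For a quasicoherent sheaf $M$ with a flat connection $\nabla$ we set $\nabla_i=\nabla_{\partial_i}$ and
$$M^{NC}=\{m\in M\hot R\ |\ \nabla_im=\de_im \text{ for all } i\}.$$
Up to the change $x_i\mapsto -x_i$, this is the construction of \cite[Sec.\ 2.3, Sec.\ 3]{P-Tu}. In particular, $\OO^{NC}=\OO_A^{NC}$ is the structure sheaf of $A^{NC}$. Reversal of words identifies $\OO^{NC}$ with its opposite, so we are free to work with right modules, and we regard $M^{NC}$ as one.

We filter $M^{NC}$ by the order of a series. The lowest term of a section lies in some $M\ot U_n$. Conversely, $m\ot u\in M\ot U_n$ is the lowest term of the section $\exp(\sum x_i\nabla_i)(m)\cdot u$. Hence, on sections over any open set the filtration is complete, with the quotients
\begin{equation}\label{gr-eq}
\operatorname{gr}_nM^{NC}=M\ot U_n.
\end{equation}

\begin{lem}\label{approx-lem}
Let $\wt{C}$ be a complex of vector spaces with a complete decreasing filtration indexed by $n\ge 0$. Assume that each $\operatorname{gr}_n\wt{C}$ is a finite direct sum of copies of $C=\operatorname{gr}_0\wt{C}$. If $H^i(C)=0$ then $H^i(\wt{C})=0$, and every cocycle in $C^{i-1}$ lifts to a cocycle in $\wt{C}^{i-1}$.
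\end{lem}

\begin{proof}
Construct the primitive, or the lift, order by order. At each step the error is a cocycle in $\operatorname{gr}_n\wt{C}^i$, hence a coboundary.
\end{proof}

Let $(M,d)$ be a bounded complex of quasicoherent sheaves on $A$ with a flat connection on each term. We do not require $d$ to be horizontal. By an {\it NC-differential} on $M$ we mean a series $\wt{d}=d+\sum_w d_ww$, where $w$ runs over nonempty words and the $d_w$ are $\OO_A$-linear operators of degree $1$, such that
$$\wt{d}^{\,2}=0,\qquad [\nabla_i,\wt{d}]=\de_i(\wt{d}).$$
Left multiplication by $\wt{d}$ commutes with the operators $\nabla_i-\de_i$, so it turns $M^{NC}$ into a filtered complex of $\OO^{NC}$-modules. The induced differential on \eqref{gr-eq} is $d\ot\id$.

\begin{lem}\label{perf-lem}
(i) A perfect complex on $A^{NC}$ whose restriction to $A$ is a vector bundle (resp., zero) is itself a vector bundle (resp., zero).

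\noindent
(ii) If $M$ has coherent cohomology and $\wt{d}$ is an NC-differential on $M$, then $(M^{NC},\wt{d})$ is a perfect complex extending $M$.
\end{lem}

\begin{proof}
(i) A section of $\OO^{NC}$ with invertible constant term is invertible, so the stalks of $\OO^{NC}$ are local rings. Hence, near any point $a$ the complex can be represented by a bounded complex of free modules whose differentials vanish at $a$. Its ranks are the dimensions of the cohomology of the derived fiber at $a$.

\noindent
(ii) Taking constant terms gives a morphism $M^{NC}\ot^L_{\OO^{NC}}\OO_A\to M$. We have to check locally that it is an isomorphism and that $M^{NC}$ is perfect. Let $V$ be an affine open set, and let $b$ be the top degree in which $M|_V$ has cohomology. Choose $r$ cocycles in $M^b(V)$ that generate $\und{H}^b$. By Lemma \ref{approx-lem}, they lift to cocycles in $M^{NC}(V)$, which define a chain map $(\OO^{NC})^r[-b]\to M^{NC}$ over $V$. Its cone comes from an NC-differential on the cone of $\OO^r[-b]\to M$, and the latter has coherent cohomology in degrees $<b$ only.

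Repeating this step, we reach a complex with at most one cohomology sheaf. Each further step replaces that sheaf by a syzygy, so after $g$ more steps it is locally free. We shrink $V$ around a given point to make it free, and use a basis in the last step. The outcome is a bounded complex $\wt{P}$ of free modules of finite rank with a chain map $\wt{P}\to M^{NC}$, such that the cone of $\wt{P}\ot\OO_A\to M$ is acyclic. By Lemma \ref{approx-lem}, applied to the affine open subsets of $V$, the cone of $\wt{P}\to M^{NC}$ is acyclic too.
\end{proof}

\subsection{A Maurer-Cartan equation on $\hat{A}$}

We will use an algebraic substitute for the Dolbeault complex. By \cite{Jouanolou}, there is a torsor $q:Y\to\hat{A}$ under a vector bundle such that $Y$ is affine. Set
$$\und{\Om}=q_*\Om^\bullet_{Y/\hat{A}},\qquad \Om=\Ga(\hat{A},\und{\Om}).$$
Then $\und{\Om}$ is a sheaf of commutative dg-algebras over $\OO_{\hat{A}}$, and $\OO_{\hat{A}}\to\und{\Om}$ is locally a homotopy equivalence. Hence, for a bounded complex $K$ of coherent sheaves, $\und{\Om}\ot K$ is a resolution of $K$ by sheaves without higher cohomology.

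\begin{lem}\label{conn-lem}
The pull-back $\PP_Y$ of $\PP$ to $A\times Y$ has a flat connection $\nabla$ along $A$. If $d$ denotes the de Rham differential of $\PP_Y\ot\Om^\bullet_{Y/\hat{A}}$, then $[\nabla_i,d]$ is the multiplication by a closed form $e_i\in\Om^1$. The classes of $e_1,\ldots,e_g$ form a basis of $H^1(\hat{A},\OO)$.
\end{lem}

\begin{proof}
The obstruction to a connection along $A$ on $\PP$ is a linear map $T_0A\to H^1(A,\OO)\oplus H^1(\hat{A},\OO)$. Its first component is zero since $\PP|_{A\times 0}$ is trivial. The second is the Kodaira-Spencer isomorphism, and it dies on $Y$. So $\nabla$ exists. It is flat, because every algebraic connection on a line bundle over $A$ is flat.

The operator $[\nabla_i,d]$ is linear over functions and forms, so it is given by a global section $e_i$ of $\OO_A\boxtimes\Om^1_{Y/\hat{A}}$, i.e., by an element of $\Om^1$. It anticommutes with $d$, so $de_i=0$. Finally, choose connections $\nabla^\alpha$ along $A$ on $\PP$ over the members of an affine covering of $\hat{A}$. Then $\nabla_i-\nabla_i^\alpha$ is a function $f_i^\alpha$ on an open subset of $Y$, and $e_i=-df_i^\alpha$ there. The cocycle $f_i^\alpha-f_i^\beta$ represents, up to sign, the value of the above obstruction on $\partial_i$.
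\end{proof}

By a {\it dg-module} we will mean a bounded complex $\NN$ of quasicoherent sheaves on $\hat{A}$ with coherent cohomology, equipped with a dg-action of $\und{\Om}$. Multiplication by $e_i$ on $\NN$ represents the morphism $e_i\cdot\id:\NN\to\NN[1]$ given by the action of $H^1(\hat{A},\OO)$ on the derived category. The terms of $\NN$ are direct images of sheaves on the affine variety $Y$, so the complex
$$M(\NN)=p_{A*}(\PP\ot p_{\hat{A}}^*\NN)=p_{A*}(\PP_Y\ot_{\OO_Y}\NN)$$
represents $\Phi(\NN)$. By Lemma \ref{conn-lem}, its terms carry flat connections with $[\nabla_i,d]=e_i$. These connections commute with all $\und{\Om}$-linear operators on $\NN$.

Let $B$ be a dg-algebra over $\Om$, so that $\Om$ maps to the graded center of $B$. We consider the equation
\begin{equation}\label{MC-eq}
d\xi+\xi^2=0,\quad\text{where}\quad \xi=\sum_{i=1}^g e_ix_i+\eta,\quad \eta\in B^1\hot U_{\ge 2}.
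\end{equation}
For any $\xi$ of this shape set $c(\xi)=d\xi+\xi^2$. Since $\de_i\xi=e_i$ is closed and central, we have $\de_ic(\xi)=0$, that is, $c(\xi)\in B^2\hot U_{\ge 2}$. By the identity $dc(\xi)+[\xi,c(\xi)]=0$, the lowest term of $c(\xi)$ is a cocycle.

\begin{prop}\label{MC-prop}
Assume that $B$ acts on a dg-module $\NN$ by $\und{\Om}$-linear operators, compatibly with the differentials and with the action of $\Om$.

\noindent
(i) If $\xi$ solves \eqref{MC-eq} then $(M(\NN)^{NC},d+\xi)$ is a perfect complex extending $\Phi(\NN)$.

\noindent
(ii) If $H^2(B)=0$ then \eqref{MC-eq} has a solution.
\end{prop}

\begin{proof}
(i) We have $(d+\xi)^2=0$ and $[\nabla_i,d+\xi]=e_i=\de_i(d+\xi)$. So $d+\xi$ is an NC-differential and Lemma \ref{perf-lem}(ii) applies.

\noindent
(ii) Start with $\eta=0$. If the lowest term of $c(\xi)$ has order $n$, it equals $db$ for some $b\in B^1\ot U_n$, and then $c(\xi-b)$ has order $>n$. The process converges.
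\end{proof}

\subsection{The criterion}

For a bounded complex $K$ of vector bundles on $\hat{A}$ we set
$$B_K=\Ga(\hat{A},\und{\Om}\ot\und{\End}(K)),\qquad M_K=M(\und{\Om}\ot K).$$
The dg-algebra $B_K$ acts on $\und{\Om}\ot K$, and this action identifies $H^*(B_K)$ with $\Ext^*(K,K)$.

\begin{thm}\label{crit-thm}
Let $E=\Phi(K)$, where $K$ is a bounded complex of vector bundles on $\hat{A}$. The following conditions are equivalent.

\noindent
(a) $E$ is extendable.

\noindent
(b) The equation \eqref{MC-eq} has a solution for $B=B_K$.

\noindent
(c) $E$ is the cone of a morphism $M_1\to M_2$ in the derived category of $\OO_A$-modules, where $M_1$ and $M_2$ are bounded complexes of quasicoherent $\DD_A$-modules.

Moreover, every perfect complex extending $E$ is isomorphic to $(M_K^{NC},d+\xi)$ for some solution $\xi$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Represent the extension by a bounded above complex $\wt{Q}$ whose terms are direct sums of modules $j_!(\OO^{NC}|_V)$, for affine open subsets $j:V\to A$. Then $Q=\wt{Q}\ot\OO_A$ represents $E$. Since the terms of $M_K$ have no higher cohomology on affine open sets, the complex $C=\Hom^\bullet(Q,M_K)$ computes $R\Hom(Q,M_K)$. Hence there is a quasi-isomorphism $\phi:Q\to M_K$. As $\Phi$ is fully faithful, the map
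\begin{equation}\label{qis-eq}
B_K\to C:\ b\mapsto b\phi
\end{equation}
is a quasi-isomorphism. By \eqref{gr-eq}, the graded space $\wt{C}=\Hom^\bullet_{\OO^{NC}}(\wt{Q},M_K^{NC})$ has a complete filtration with the quotients $C\ot U_n$.

We look for $\xi$ as in \eqref{MC-eq} and a lift $\wt{\phi}\in\wt{C}^0$ of $\phi$ for which both
$$c=c(\xi)\quad\text{and}\quad \psi=(d+\xi)\wt{\phi}-\wt{\phi}\,d_{\wt{Q}}$$
vanish. For any initial choice they have order $\ge 1$. Suppose they have order $\ge n$, and let $c_n\in B_K^2\ot U_n$ and $\psi_n\in C^1\ot U_n$ be their terms of order $n$. We know that $dc_n=0$, and the identity $(d+\xi)\psi+\psi d_{\wt{Q}}=c\wt{\phi}$ gives $d\psi_n=c_n\phi$. Since the cone of \eqref{qis-eq} is acyclic, there are $b\in B_K^1\ot U_n$ and $\gamma\in C^0\ot U_n$ such that
$$c_n=db,\qquad \psi_n=b\phi+d\gamma.$$
Subtracting $b$ from $\xi$ and a lift of $\gamma$ from $\wt{\phi}$, we make the orders of $c$ and $\psi$ greater than $n$. In the limit we obtain a solution $\xi$ and a chain map $\wt{Q}\to(M_K^{NC},d+\xi)$ lifting $\phi$. Its cone is perfect by Proposition \ref{MC-prop}(i), so it is zero by Lemma \ref{perf-lem}(i). This also proves the last assertion of the theorem.

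\noindent
(b)$\Rightarrow$(c). Consider the left $R$-module $R^\vee=\bigoplus_n R_n^*$, where $(r\lambda)(r')=\lambda(r'r)$. Each of its elements is killed by all long enough words, so $d+\xi$ is a differential on $M'=M_K\ot R^\vee$. Let $\de_i$ act on $R^\vee$ by $\lambda\mapsto-\lambda\circ\de_i$. Then $[\de_i,r]=\de_i(r)$ as operators on $R^\vee$. Hence, the operators $\nabla_i-\de_i$ commute with each other and with $d+\xi$, and they make $M'$ a complex of $\DD_A$-modules. The right ideal of series without constant term is free on $x_1,\ldots,x_g$. Dually, there is an exact sequence of left $R$-modules
$$0\to\C\to R^\vee\to (R^\vee)^{\oplus g}\to 0.$$
It gives an exact sequence $0\to M_K\to M'\to (M')^{\oplus g}\to 0$ of complexes of $\OO_A$-modules. Thus, $E$ is the cone of a morphism $M'[-1]\to (M')^{\oplus g}[-1]$.

\noindent
(c)$\Rightarrow$(a). Since $\DD_A$ is flat over $\OO_A$, an injective quasicoherent $\DD_A$-module is injective as a quasicoherent sheaf. So after replacing $M_2$ by a sufficiently long truncation of its injective resolution, we can represent the morphism by an $\OO_A$-linear chain map $f$. Set
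$$\wt{f}=\exp\Bigl(\sum_i x_i\ad\nabla_i\Bigr)(f).$$
The differentials of $M_1$ and $M_2$ are horizontal, so all the coefficients of $\wt{f}$ are $\OO_A$-linear chain maps. Also, $[\nabla_i,\wt{f}]=\de_i\wt{f}$. Hence, replacing $f$ by $\wt{f}$ in the differential of the cone of $f$, we get an NC-differential. Now use Lemma \ref{perf-lem}(ii).
\end{proof}

\begin{rem}\label{MV-rem}
Over an affine open subset $j:V\to\hat{A}$ the map $q$ has a section. Hence, $\PP|_{A\times V}$ has a flat connection along $A$, and $\Phi(j_*j^*K)$ is a complex of $\DD_A$-modules. If $\dim\Supp K\le 1$ then $\Supp K$ is covered by two affine open subsets of $\hat{A}$, and the Mayer-Vietoris triangle shows that $\Phi(K)$ satisfies (c). The same covering is used in the proof of \cite[Thm.\ 1.2.1]{P}.
\end{rem}

\begin{prop}\label{strict-prop}
A perfect complex on $A^{NC}$ that extends a coherent sheaf is a sheaf, and it has a finite resolution by vector bundles.
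\end{prop}

\begin{proof}
Let the sheaf be $E=\Phi(K)$. By Theorem \ref{crit-thm}, the extension is $\wt{E}=(M_K^{NC},d+\xi)$, and it is a sheaf by Lemma \ref{approx-lem}.

Choose an ample line bundle $L$ on $A$ such that $E\ot L'$ is globally generated and has no higher cohomology for all $L'$ algebraically equivalent to $L$. Then the Pontryagin product $E*L$ is a vector bundle. A nonzero map $L\to\OO_0$ induces a map $E*L\to E*\OO_0=E$, which is given on fibers by evaluation of sections, and so is surjective. By \cite{Mukai}, the map $L\to\OO_0$ is obtained by applying $\Phi[g]$ to a map of vector bundles $G\to\OO_{\hat{A}}$, and then $E*L\to E$ is obtained by applying $\Phi$ to $K\ot G\to K$. Now $\xi\ot\id_G$ solves \eqref{MC-eq} for $K\ot G$, and the map $M_{K\ot G}^{NC}\to M_K^{NC}$ commutes with the differentials. By Lemma \ref{perf-lem}(i), we obtain a morphism from a vector bundle to $\wt{E}$. Its cone, shifted by $[-1]$, extends the sheaf $\ker(E*L\to E)$, so it is a sheaf. Thus, the morphism is surjective and its kernel extends a syzygy of $E$. After $g$ such steps the syzygy is locally free, and then so is its extension.
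\end{proof}

\section{Fourier-Mukai transforms of extendable objects}

In this section we fix an extendable object $E=\Phi(K)$, where $K$ is a complex of vector bundles in degrees $[a,b]$, and a solution $\xi$ of \eqref{MC-eq} for $B_K$. We also fix a very ample line bundle $\OO(1)$ on $\hat{A}$.

\subsection{Translations by matrices}

First, we replace the formal family given by $d+\xi$ with an algebraic one.

\begin{lem}\label{alg-lem}
There exist vector bundles $P^i$ on $\hat{A}$, for $i\le b$, an operator $\bd$ with components in $\Hom(P^i,P^{i+1})\ot R$, and a series $\phi=\sum_w\phi_ww$ of degree $0$ maps $\phi_w:P\to\und{\Om}\ot K$, such that
\begin{equation}\label{phi-eq}
\bd^2=0,\qquad (d+\xi)\phi=\phi\,\bd,
\end{equation}
and the constant term of $\phi$ is a quasi-isomorphism. Here the differential of $P$ is the constant term of $\bd$.
\end{lem}

\begin{proof}
We use descending induction. Suppose that $\bd$ and $\phi$ are defined on $P^{\ge i}$, and that the cone $\CC$ of $P^{\ge i}\to\und{\Om}\ot K$ has no cohomology in degrees $\ge i$. The series $\bd$, $\phi$ and $\xi$ define a differential on $\CC\hot R$. For $m\gg 0$, the terms and the cohomology sheaves of $\CC(m)$ have no higher cohomology, and $\und{H}^{i-1}\CC(m)$ is globally generated. Then $H^j(\Ga(\CC(m)))=\Ga(\und{H}^j\CC(m))$ for all $j$, and this vanishes for $j=i$. By Lemma \ref{approx-lem}, a set of $r$ sections generating $\und{H}^{i-1}\CC(m)$ lifts to cocycles in $\Ga(\CC^{i-1}(m))\hot R$. Since $\CC^{i-1}=P^i\oplus(\und{\Om}\ot K)^{i-1}$, these cocycles define $\bd$ and $\phi$ on $P^{i-1}=\OO(-m)^{\oplus r}$. The new cone has no cohomology in degrees $\ge i-1$. Finally, $\Hom(P^{i-1},P^i)$ is finite-dimensional, so its tensor product with $R$ is already complete.
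\end{proof}

By a {\it matrix point of size $n$} we mean a tuple $X=(X_1,\ldots,X_g)$ of $n\times n$ matrices with entries in the maximal ideal $\mathfrak n$ of some ring $\La=\C[\![t_1,\ldots,t_r]\!]$. It defines a homomorphism $R\to\Mat_n(\La)$, $f\mapsto f(X)$, and hence a complex
$$K_X=(P\ot\La^n,\ \bd(X))$$
on $\hat{A}\times\Spec\La$. We denote by $K_X^\circ$ its restriction to $\hat{A}_k$, where $k$ is the fraction field of $\La$.

\begin{lem}\label{KX-lem}
(i) The complex $K_X$ is perfect, of Tor-amplitude in $[a,b]$, and its restriction to the closed fiber is $K^{\oplus n}$.

\noindent
(ii) The chain map $(\de_i\bd)(X):K_X\to K_X[1]$ represents $e_i\cdot\id$.
\end{lem}

\begin{proof}
(i) The restriction to the closed fiber is $P^{\oplus n}\simeq K^{\oplus n}$. Every closed point of $\hat{A}\times\Spec\La$ lies on this fiber, so at every closed point the minimal model of $K_X$ is concentrated in degrees $[a,b]$.

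\noindent
(ii) For each $l$, the map $\phi(X)$ is a quasi-isomorphism from $K_X/\mathfrak n^l$ to the dg-module $\und{\Om}\ot K\ot(\La/\mathfrak n^l)^n$ with the differential $d+\xi(X)$. Applying $\de_i$ to \eqref{phi-eq}, we find
$$\phi\cdot\de_i\bd-e_i\phi=(d+\xi)\cdot\de_i\phi-\de_i\phi\cdot\bd.$$
Hence, the assertion holds modulo $\mathfrak n^l$. The complex $C=R\Hom(K_X,K_X)$ is perfect over $\La$, so by Krull's theorem the map $H^1(C)\to\prod_lH^1(C\ot^L\La/\mathfrak n^l)$ is injective.
\end{proof}

\subsection{Generic matrices}

Let $X^{(n)}$ be the matrix point of size $n$ whose $gn^2$ entries are the variables of a power series ring $\La_n$. For a matrix $T$ over $R$ let $\rho_n(T)$ be the rank of $T(X^{(n)})$. Any matrix point $X$ of size $n$ is a specialization of $X^{(n)}$. Applying this also to block diagonal points, we get
\begin{equation}\label{rank-eq}
\rk T(X)\le\rho_n(T),\qquad \rho_{n+m}(T)\ge\rho_n(T)+\rho_m(T).
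\end{equation}

The next lemma is known. It is a form of Amitsur's theorem on generic matrices, whose version for power series is in \cite[Sec.\ 3.2]{KVV}. For linear matrices it is the regularity lemma of \cite{IQS} (see also \cite{DM}). We include the short proof.

\begin{lem}\label{div-lem}
The number $\rho_n(T)$ is divisible by $n$.
\end{lem}

\begin{proof}
Let $\Delta$ be a central division algebra of degree $n$ over a field $k\supset\C$, for example the symbol algebra $(u,v)_n$ over $\C(u,v)$. Choose a basis $(b_p)$ of $\Delta$ and set $X_i=\sum_p s_{ip}b_p$, where the $s_{ip}$ are central variables. The ring $\Delta\ot_kk[\![s]\!]=\Delta[\![s]\!]$ has no zero divisors, so $\Delta'=\Delta\ot_k\operatorname{Frac}k[\![s]\!]$ is a division algebra. Row and column operations over $\Delta'$ bring $T(X)$ to a diagonal form with entries $0$ and $1$. Now let $k'/k$ be a finite extension splitting $\Delta$. Then $\Delta'$ embeds into $\Mat_n(\operatorname{Frac}k'[\![s]\!])$, and so the rank of $T(X)$ over this field is divisible by $n$. But $(b_p)$ is a basis of $\Mat_n(k')$, so a $k'$-linear change of variables turns $X$ into $X^{(n)}$.
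\end{proof}

We need a stabilization of the numbers $\rho_n/n$ that is uniform for an infinite sequence of matrices. The finiteness argument for monomial submodules at the end of the following proof is of a standard kind (cf.\ \cite{Maclagan}).

\begin{prop}\label{stab-prop}
Let $Q$ be a finitely presented graded right module over $R[y_0,\ldots,y_m]$, where the $y_l$ are central of degree $1$ and $R$ is placed in degree $0$. For a matrix point $X$ of size $n$, with the fraction field $k$, set
$$h_X(j)=\frac{1}{n}\dim_k(Q_j\ot_Rk^n).$$
Then there is a function $h$ such that $h_X\ge h$ for all $X$, and $h_{X^{(n)}}=h$ for all $n\gg 0$.
\end{prop}

\begin{proof}
Write $Q$ as the cokernel of $T:L_1\ot R\to L_0\ot R$, where $L_0$ and $L_1$ are graded free $\C[y]$-modules of finite rank. The component $T_j$ of degree $j$ is a matrix over $R$. Set
$$r_n(j)=\rho_n(T_j)/n,\qquad r(j)=\sup_n r_n(j),\qquad h(j)=\dim (L_0)_j-r(j).$$
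Then $h_X\ge h$ by \eqref{rank-eq}. By \eqref{rank-eq} and Fekete's lemma, $r_n(j)$ tends to $r(j)$. By Lemma \ref{div-lem}, the $r_n(j)$ are integers, so for each fixed $j$ we have $r_n(j)=r(j)$ for $n\gg 0$. We have to make the bound on $n$ independent of $j$.

Fix a monomial order on $L_0$. Let $k$ be the fraction field of $\La_n$, and let $I_n\sub L_0\ot k^n$ be the image of $T(X^{(n)})$. For a monomial $\mu\in L_0$ of degree $j$, consider the elements of $(I_n)_j$ that involve no monomials $>\mu$, and let $I_n(\mu)\sub k^n$ be the space of their coefficients at $\mu$. Then
$$\dim I_n(\mu)=\rho_n(T_{\ge\mu})-\rho_n(T_{>\mu}),$$
where $T_{\ge\mu}$ and $T_{>\mu}$ consist of the rows of $T_j$ indexed by the monomials $\ge\mu$ and $>\mu$. By Lemma \ref{div-lem}, $I_n(\mu)$ is either $0$ or $k^n$. The monomials with $I_n(\mu)=k^n$ span a $\C[y]$-submodule $J_n\sub L_0$, and the Hilbert function of $J_n$ is $r_n$.

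Suppose that $r_n\ne r$ for infinitely many $n$. There are finitely many monomials in each degree. So by a diagonal argument we can find a sequence of such $n$ along which every graded piece $(J_n)_j$ is eventually constant. The limiting pieces form a submodule $J\sub L_0$ with the Hilbert function $r$. Since $J$ is finitely generated, $J\sub J_n$ for large $n$ in our sequence. Then $r\le r_n\le r$, a contradiction.
\end{proof}

For a field $k\supset\C$ and $G\in D^b(\hat{A}_k)$, let $p(G)$ be the sum, without signs, of the Hilbert polynomials of all the sheaves $\und{H}^iG$. We compare polynomials by their values at large arguments.

\begin{cor}\label{stab-cor}
There is a polynomial $p_0$ such that $p(K_X^\circ)\ge np_0$ for every matrix point $X$ of any size $n$, with equality for $X=X^{(n)}$ and $n\gg 0$.
\end{cor}

\begin{proof}
Let $\CC^i$ be the cokernel of $\bd(X):P^{i-1}\ot k^n\to P^i\ot k^n$. By the exact sequences
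$$0\to\und{H}^iK_X^\circ\to\CC^i\to P^{i+1}\ot k^n\to\CC^{i+1}\to 0,\qquad a\le i\le b,$$
it suffices to prove the same statement for the Hilbert polynomial of each $\CC^i$. The space $\Ga_*(P^i)=\bigoplus_{j\ge 0}H^0(P^i(j))$ is a finitely generated module over $\C[y]=\operatorname{Sym}H^0(\OO(1))$. So the cokernel $Q$ of $\bd:\Ga_*(P^{i-1})\ot R\to\Ga_*(P^i)\ot R$ is finitely presented over $R[y]$. For each $X$ we have $H^0(\CC^i(j))=Q_j\ot_Rk^n$ for $j\gg 0$, and Proposition \ref{stab-prop} applies.
\end{proof}

\subsection{Deformation to one-dimensional support}

For a class $e\in H^1(\OO)$ let $\UU_e$ be the corresponding extension of $\OO$ by $\OO$. Thus, $e\cdot\id_G$ is the connecting morphism of the triangle $G\to G\ot\UU_e\to G$.

\begin{lem}\label{trace-lem}
(i) Let $S$ be a smooth connected projective variety and $G\in D^b(S)$. If $e\cdot\id_G=0$ for some nonzero $e\in H^1(S,\OO)$, then $\Supp G\ne S$.

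\noindent
(ii) Let $\FF$ be a coherent sheaf on $\hat{A}_k$, where $k\supset\C$ is a field. If $e_ue_v\cdot\id=0$ in $\Ext^2(\FF,\FF)$ for all $u$ and $v$, then $\dim\Supp\FF\le 1$.
\end{lem}

\begin{proof}
(i) The map $G\ot\UU_e\to G$ splits, so the same is true for each cohomology sheaf $\FF$ of $G$. Thus, $e\cdot\id_\FF=0$, and taking the trace we get $\rk(\FF)e=0$.

\noindent
(ii) Spreading $\FF$ out to a flat family and passing to a general closed fiber, we can assume that $k=\C$. The components of the Chern character are, up to constants, the traces of the powers of the Atiyah class. Hence, $e_ue_v\cup\ch^H(\FF)=0$. The ideal of $H^*(\hat{A},\C)$ generated by the products $e_ue_v$ contains $H^{2,2}$, so $h^2\cup\ch^H(\FF)=0$ for an ample class $h$. On the other hand, $h^m\cup\ch^H_{g-m}(\FF)>0$ for $m=\dim\Supp\FF$.
\end{proof}

\begin{prop}\label{generic-prop}
For $n\gg 0$ and $X=X^{(n)}$ one has $\dim\Supp K_X^\circ\le 1$.
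\end{prop}

\begin{proof}
Take $n$ with $p(K_X^\circ)=np_0$, and fix $u,v\in\{1,\ldots,g\}$. Define a matrix point $X'$ of size $3n$ over $\La_n[\![s]\!]$ by
$$X'_l=\begin{pmatrix}X_l& s\de_u(x_l)&0\\ 0&X_l& s\de_v(x_l)\\ 0&0&X_l\end{pmatrix}.$$
Then for every $f\in R$ we have
$$f(X')=\begin{pmatrix}f(X)& s(\de_uf)(X)&*\\ 0&f(X)& s(\de_vf)(X)\\ 0&0&f(X)\end{pmatrix}.$$
Let $G$ be the extension of scalars of $K_X^\circ$ to the fraction field of $\La_n[\![s]\!]$. We obtain a filtration $G_1\sub G_2\sub G_3=K_{X'}^\circ$ with all three quotients equal to $G$. By Lemma \ref{KX-lem}(ii), the connecting morphisms of $G_2$ and $G_3/G_1$ are $se_u\cdot\id$ and $se_v\cdot\id$, up to a sign that plays no role. Hence, as extensions of $G$ by $G$,
\begin{equation}\label{ext-eq}
G_2\simeq G\ot\UU_{se_u},\qquad G_3/G_1\simeq G\ot\UU_{se_v}.
\end{equation}

The function $p$ is subadditive in short exact sequences of complexes, and it is additive only if all the connecting maps between cohomology sheaves vanish. By Corollary \ref{stab-cor}, $p(G_3)\ge 3np_0=3p(G)$. Therefore, all of the inequalities
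$$p(G_3)\le p(G_2)+p(G)\le 3p(G),\qquad p(G_3)\le p(G)+p(G_3/G_1)\le 3p(G)$$
are equalities. So for each $i$ we have inclusions $\und{H}^iG_1\sub\und{H}^iG_2\sub\und{H}^iG_3$, with all three quotients equal to $\FF=\und{H}^iG$, and $\und{H}^iG_3/\und{H}^iG_1=\und{H}^i(G_3/G_1)$. By \eqref{ext-eq}, the two consecutive extension classes of this filtration are $se_u\cdot\id_\FF$ and $se_v\cdot\id_\FF$. The Yoneda product of consecutive extension classes of a filtration is zero, so $e_ue_v\cdot\id_\FF=0$. Since $u$ and $v$ were arbitrary, Lemma \ref{trace-lem}(ii) shows that $\dim\Supp\FF\le 1$.
\end{proof}

\begin{thm}\label{def-thm}
Let $E\in D^b(A)$ be extendable. Then for every $n\gg 0$ there exist a smooth connected curve $T$, a point $t_0\in T$ and a perfect complex $\EE$ on $A\times T$, such that $\EE_{t_0}\simeq E^{\oplus n}$ and $\dim\Supp F(\EE_t)\le 1$ for all $t\ne t_0$.
\end{thm}

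\begin{proof}
The perfect complex $K_{X^{(n)}}$ descends to $\hat{A}\times\Spec\La'$ for a finitely generated $\C$-subalgebra $\La'\sub\La_n$. Its fiber at the closed point $\mathfrak n\cap\La'$ is $K^{\oplus n}$. By Proposition \ref{generic-prop}, its support has fibers of dimension $\le 1$ over the generic point, and hence over a dense open subset. Choose a map from a pointed smooth curve to $\Spec\La'$ that sends $t_0$ to $\mathfrak n\cap\La'$ and all other points to this open subset. Pull the complex back and apply $\Phi$ relative to $T$.
\end{proof}

\begin{cor}\label{ch-cor}
The Chern characters $\ch^H(E)$ of extendable objects are exactly the Chern characters of objects whose Fourier-Mukai transform is supported in dimension $\le 1$.
\end{cor}

\begin{proof}
If $E_n$ is a deformation of $E^{\oplus n}$ as in Theorem \ref{def-thm}, then $\ch^H(E)=\ch^H(E_{n+1}\oplus E_n[1])$. The opposite inclusion follows from Remark \ref{MV-rem}.
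\end{proof}

\begin{rem}
This is a statement about integral classes. By \cite{EGS}, the class of any curve on a very general principally polarized abelian variety $(A,\Theta)$ of dimension $\ge 4$ is an even multiple of the minimal class. The Fourier-Mukai transform exchanges the minimal curve class with $\pm[\Theta]$. Hence, on such $A$ the first Chern class of every extendable object is an even multiple of $[\Theta]$.
\end{rem}

\subsection{The bound on the support}

The ring $R$ is a semifir, so its finitely generated one-sided ideals are free (see \cite[Sec.\ 2.9]{Cohn}). In particular, $\Tor_2^R$ vanishes identically, and submodules of flat $R$-modules are flat. This limits how much the support can shrink in our deformations.

\begin{prop}\label{meet-prop}
Let $X$ be a matrix point over $\La=\C[\![t]\!]$, and let $k=\C(\!(t)\!)$. Then for every irreducible closed curve $C_0\sub\Supp K$, the support of $K_X^\circ$ meets $(C_0)_k$.
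\end{prop}

\begin{proof}
Suppose it does not, and let $f:C\to\hat{A}$ be the normalization of $C_0$. Denote by $W$ the left $R$-module $\La^n$ defined by $X$. Consider the complex of quasicoherent sheaves on $C$
$$G=(f^*P\ot W,\ \bd(X)).$$
It is the direct image of the perfect complex $Lf^*K_X$ under the projection $C\times\Spec\La\to C$. By our assumption, $G[1/t]$ is acyclic. Hence, the cohomology sheaves of $Lf^*K_X$ are killed by a power of $t$, and $G$ belongs to $D^b(C)$. Also, the cone of $t:G\to G$ is $Lf^*K^{\oplus n}$, so $\Supp G=C$. We will prove that
\begin{equation}\label{vanish-eq}
f^*e_i\cdot\id_G=0\quad\text{for all } i.
\end{equation}
As $f$ is not constant, one of the classes $f^*e_i\in H^1(C,\OO)$ is nonzero, so this will contradict Lemma \ref{trace-lem}(i).

Let $0\to W\to W_i\to W\to 0$ be the extension of $R$-modules given by
$$r\mapsto\begin{pmatrix}r(X)&(\de_ir)(X)\\ 0&r(X)\end{pmatrix}.$$
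By Lemma \ref{KX-lem}(ii), the resulting extension $f^*P\ot W_i$ of $G$ by $G$ has the connecting morphism $\pm f^*e_i\cdot\id_G$. Represent the dual of $G$ by a bounded complex $G^\vee$ of vector bundles on $C$. Let $N$ be the \v{C}ech complex of $G^\vee\ot(f^*P\ot R,\bd)$ for a finite affine covering of $C$. This is a complex of free right $R$-modules, and
$$H^j(N\ot_RW)=\Ext^j_C(G,G),\qquad H^j(N\ot_RW[1/t])=0.$$
The boundaries of $N$ are flat, so for every left module $W'$ we have the K\"unneth sequence
$$0\to H^j(N)\ot_RW'\to H^j(N\ot_RW')\to\Tor_1^R(H^{j+1}(N),W')\to 0.$$
It shows that $\Tor_1^R(H^1(N),W[1/t])=0$. The functor $\Tor_1^R$ is left exact and $W\sub W[1/t]$, so $\Tor_1^R(H^1(N),W)=0$ as well. Thus, $H^0(N\ot_RW)=H^0(N)\ot_RW$. This is a quotient of $H^0(N)\ot_RW_i$, so the map $H^0(N\ot_RW_i)\to H^0(N\ot_RW)$ is surjective. Therefore, the connecting homomorphism $\Hom(G,G)\to\Ext^1(G,G)$ is zero. Applying it to $\id_G$ gives \eqref{vanish-eq}.
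\end{proof}

\begin{thm}\label{bound-thm}
If $E\in D^b(A)$ is extendable then $\dim\Supp F(E)\le 2$.
\end{thm}

\begin{proof}
Take $n$ as in Proposition \ref{generic-prop}. The points of $\Spec\La_n$ over which the support of $K_{X^{(n)}}$ has a fiber of dimension $\ge 2$ form a proper closed subset. Let $h\in\La_n$ be a nonzero series vanishing on it. For general $c_1,\ldots,c_g\in\Mat_n(\C)$, the series $h$ stays nonzero at the matrix point $X=(tc_1,\ldots,tc_g)$ over $\C[\![t]\!]$. Then $Z^\circ=\Supp K_X^\circ\sub\hat{A}_k$ has dimension $\le 1$, where $k=\C(\!(t)\!)$.

The sections in $H^0(\hat{A},\OO(1))$ that vanish at a given point of the scheme $\hat{A}_k$ form a proper $\C$-linear subspace. So we can choose a hyperplane section $H_1$, defined over $\C$, that contains no component of $Z^\circ$. Then we can choose a second one, $H_2$, that misses the finite set $Z^\circ\cap(H_1)_k$. If $\dim\Supp K\ge 3$ then $\Supp K\cap H_1\cap H_2$ contains a curve. This curve is disjoint from $Z^\circ$, contrary to Proposition \ref{meet-prop}.
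\end{proof}

\section{Extendable objects with two-dimensional support}

\subsection{Vector bundles with prescribed support}

The idea is to apply Proposition \ref{MC-prop}(ii) on a surface $S$, after killing $H^2(S,\OO)$ by adjoining one odd generator to $\OO_S$.

\begin{thm}\label{exist-thm}
For every closed subset $Z\sub\hat{A}$ of dimension $\le 2$ there is a vector bundle $E$ on $A$ that extends to a vector bundle on $A^{NC}$ and has $\Supp F(E)=Z$.
\end{thm}

\begin{proof}
Taking direct sums, we can assume that $Z$ is irreducible. Replacing $Z$ by $-Z$ and using Lemma \ref{perf-lem}(i), we see that it is enough to find a dg-module $\NN$ with support $Z$ such that $\Phi(\NN)$ is extendable and is a shift of a vector bundle. Let $\nu:S\to Z\sub\hat{A}$ be the normalization. If $\dim S\le 1$, we take $\NN=\und{\Om}\ot\nu_*N$ for a sufficiently ample line bundle $N$ and apply Proposition \ref{MC-prop} with $B=\Ga(\und{\Om}\ot\nu_*\OO_S)$ (cf.\ \cite[Thm.\ 4.3.6]{P-Tu}).

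Now let $S$ be a normal surface. It is Cohen-Macaulay, so Serre duality holds with the torsion free sheaf $\omega_S$. Choose a line bundle $N_0$ on $S$ so negative that the line bundles $N_a=N_0\ot\nu^*(\PP|_{a\times\hat{A}})$, $a\in A$, have $H^0=H^1=0$. Below $N$ stands for $\OO_S$ or for one of the $N_a$.

The spaces $H^0(\omega_S\ot N_a^{-1})$ form a vector bundle over $A$. Hence, the pairs consisting of $N$ and a nonzero section of $\omega_S\ot N^{-1}$ are parametrized by a scheme of finite type. Vanishing at a given smooth point of $S$ is a closed condition on it, and no pair satisfies all these conditions. So there is a finite set $\Sigma$ of smooth points such that, for any $N$, no nonzero section of $\omega_S\ot N^{-1}$ vanishes on $\Sigma$. Next, choose a line bundle $L$ on $S$ so ample that, for all $N$, we have $H^{>0}(L\ot N)=0$ and the map $H^0(L\ot N)\to H^0(L\ot N|_\Sigma)$ is surjective. Trivialize $\omega_S\ot L$ at the points of $\Sigma$, and let
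$$\alpha\in H^2(S,L^{-1})=H^0(S,\omega_S\ot L)^*$$
be the sum of the evaluations at these points. We claim that the map
\begin{equation}\label{alpha-eq}
\alpha:H^0(S,L\ot N)\to H^2(S,N)
\end{equation}
is surjective for all $N$. Indeed, a nonzero section $\sigma$ of $\omega_S\ot N^{-1}$ is nonzero at some point of $\Sigma$. There is a section $\sigma'$ of $L\ot N$ that is nonzero at this point and vanishes on the rest of $\Sigma$, and then $\alpha(\sigma\sigma')\ne 0$. Thus, the dual of \eqref{alpha-eq} is injective.

Represent $\alpha$ by a cocycle in $\Ga(\und{\Om}^2\ot\nu_*L^{-1})$. Introduce a symbol $\theta$ of degree $1$ with $\theta^2=0$ and $d\theta=\alpha$, and set
$$\NN(N)=(\und{\Om}\ot\nu_*N)\ \oplus\ \theta\cdot(\und{\Om}\ot\nu_*(L\ot N)).$$
Then $B=\Ga(\NN(\OO_S))$ is a commutative dg-algebra over $\Om$ acting on each dg-module $\NN(N)$. We have long exact sequences
$$\cdots\to H^{i-2}(L\ot N)\xrightarrow{\alpha}H^i(N)\to H^i(\Ga(\NN(N)))\to H^{i-1}(L\ot N)\to\cdots.$$
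Since \eqref{alpha-eq} is surjective, $\Ga(\NN(N))$ has no cohomology in degrees $\ge 2$. For $N=\OO_S$ this gives $H^2(B)=0$, so $\Phi(\NN(N_0))$ is extendable by Proposition \ref{MC-prop}. For $N=N_a$ it shows that the derived fiber of $\Phi(\NN(N_0))$ at $a$ is concentrated in degree $1$. Hence, $E=\Phi(\NN(N_0))[1]$ is a vector bundle. Finally, the cohomology sheaves of $\NN(N_0)$ are $\nu_*N_0$ in degree $0$ and $\nu_*(L\ot N_0)$ in degree $1$, so its support is $Z$.
\end{proof}

\begin{rem}\label{converse-rem}
For a surface $Z\sub\hat{A}$ the object $\Phi(\OO_Z)$ is not extendable, by Corollary \ref{ch-cor}. So every two-dimensional support occurs both for extendable and for non-extendable objects. The converse of Theorem \ref{def-thm} is also false: $\OO_0\oplus\OO_0[1]$ deforms to zero, but for $g\ge 3$ it is not extendable, by Theorem \ref{bound-thm}.
\end{rem}

\subsection{Simple objects on an abelian surface}

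On a surface the obstructions for a simple object are detected by the trace, as in Mukai's proof of smoothness of moduli spaces \cite{Mukai-2}. In our situation the traces need not vanish, but they are sums of commutators, and these can be removed.

\begin{thm}\label{surface-thm}
Let $A$ be an abelian surface, and let $E\in D^b(A)$ be such that $\Hom(E,E)=\C$. Then $E$ is extendable if and only if $\chi(E)=0$.
\end{thm}

\begin{proof}
Write $E=\Phi(K)$ and $B=B_K$, so that $\chi(E)=\rk K$. The condition is necessary by Corollary \ref{ch-cor}. Assume that $\rk K=0$. If the classes of $e_1$ and $e_2$ in $H^1(B)$ are linearly dependent, then $\dim\Supp K\le 1$ by Lemma \ref{trace-lem}(i), and $E$ is extendable by Remark \ref{MV-rem}. So we can assume that they are independent.

Let $\tau:B^2\to\C$ be the composition of the supertrace $B^2\to\Om^2$ with a functional that kills exact forms and is nonzero on $H^2(\Om)$. Then $\tau(db)=0$ and $\tau(bb')=-\tau(b'b)$ for $b,b'\in B^1$. Also, $\tau(e_1e_2)=0$, since $\rk K=0$. By Serre duality and simplicity of $K$, $\tau$ identifies $H^2(B)$ with $\C$, and there are cocycles $f_1,f_2\in B^1$ for which $(\tau(e_if_j))$ is the identity matrix.

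Let $\xi$ have the shape prescribed in \eqref{MC-eq}. Write $\xi=\sum_l b_lr_l$, where $b_l\in B^1$ and the $r_l$ run through $x_1$, $x_2$ and a homogeneous basis of $\bigoplus_{n\ge 2}U_n$. Then
$$\tau(c(\xi))=\frac{1}{2}\sum_{l,m}\tau(b_lb_m)[r_l,r_m],$$
and $[x_1,x_2]$ enters with the coefficient $\tau(e_1e_2)=0$. We claim that the term of order $n$ of this sum lies in $[x_1,U_{n-1}]+[x_2,U_{n-1}]$. We only have to consider the commutators of two elements of $U$. By the identity $[uv,w]=[u,vw]+[v,wu]$, they are sums of commutators $[\ell,u]$, where $\ell$ is a Lie polynomial and $u\in U$. The operator $\ad\ell$ is a polynomial without constant term in $\ad x_1$ and $\ad x_2$, and these preserve $U$. This proves the claim.

Now we solve \eqref{MC-eq} by induction, starting with $\eta=0$. Suppose that $c(\xi)$ has order $\ge n$, where $n\ge 2$, and let $c_n\in B^2\ot U_n$ be its term of order $n$. By the claim,
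$$\tau(c_n)=[x_1,u_1]+[x_2,u_2],\qquad u_1,u_2\in U_{n-1}.$$
Replace $\xi$ by $\xi-f_1u_1-f_2u_2$. For $n=2$ this does nothing, since $U_1=0$. For $n\ge 3$ the order of $c(\xi)$ remains $\ge n$, since the $f_j$ are closed, and $c_n$ changes by $-\sum_{i,j}e_if_j[x_i,u_j]$. In both cases we now have $\tau(c_n)=0$. Hence, $c_n=db$ with $b\in B^1\ot U_n$, and $c(\xi-b)$ has order $>n$. This step changes $\xi$ only in orders $n-1$ and $n$, so the process converges. By Theorem \ref{crit-thm}, $E$ is extendable.
\end{proof}

\begin{exs}
1. Let $i:C\to A$ be a smooth connected curve of genus $g_C\ge 2$ on an abelian surface, and let $L$ be a line bundle on $C$. By Theorem \ref{surface-thm} and Proposition \ref{strict-prop}, $i_*L$ extends to a bounded complex of vector bundles on $A^{NC}$ exactly when $\deg L=g_C-1$. This is also the condition for $i_*L$ to deform to the Moyal quantization (see \cite{BGKP} and \cite[Ex.\ 2.2.4]{P}). In the test case proposed in \cite[Ex.\ 2.2.4]{P}, $M$ is a principal polarization, $C\in|M^2|$ and $L=M|_C$. The resolution $0\to M^{-1}\to M\to i_*L\to 0$ shows that $\chi(i_*L)=0$ and that every twist of $i_*L$ by $\Pic^0(A)$ has a nonzero section. So $i_*L$ extends, while its Fourier-Mukai transform is supported on all of $\hat{A}$.

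\noindent
2. For the same $M$, let $I_0$ be the ideal sheaf of the origin. The stable sheaf $I_0\ot M^{-1}$ has $\chi=0$, and all its twists by $\Pic^0(A)$ have nonzero $H^2$. This is a counterexample of rank one to Conjecture B of \cite{P}.
\end{exs}

\end{document}
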